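\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\MM{\mathcal{M}}
\def\qed{\hfill $\square$ \bigskip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Eldan's Spectral Gap Bound via the Second Variation of an Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eldan's theorem, which bounds the inverse Cheeger constant of isotropic log-concave measures by the thin-shell constants, up to logarithmic factors. The proof yields the stronger estimate $C\sqrt{\log n}$, due to Klartag. We take a measure whose normalized spectral gap is almost minimal, multiply its density by an affine function, and compute one coefficient of a polynomial. No localization process, covering of a time interval, or concentration theorem is involved.
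\end{abstract}

\section{Introduction}

How small can a surface be if it splits a convex body into two parts of equal volume? Kannan, Lov\'asz and Simonovits \cite{KLS} predicted that it is never much smaller than the best flat cut. Eldan \cite{E} proved that, up to logarithms, this question is governed by the fluctuations of the Euclidean norm. The purpose of this note is to obtain his inequality from an elementary variational argument.

We first fix the terminology. A probability measure on $\RR^n$ is \emph{log-concave} if it has a density $e^{-V}$ with $V:\RR^n\to\RR\cup\{\infty\}$ convex. It is \emph{isotropic} if it is centered and its covariance matrix $\Cov(\mu)$ equals $Id$. For a Borel set $E$, put
$$
\mu^+(E)=\liminf_{r\to0^+}\frac{\mu(\{x;\ \mathrm{dist}(x,E)\le r\})-\mu(E)}{r}.
$$
The two constants compared in \cite{E} are
$$
G_n=\sup_\mu\ \sup_{0<\mu(E)\le 1/2}\frac{\mu(E)}{\mu^+(E)},
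\qquad
\sigma_n^2=\sup_\mu\int(|x|-\sqrt n)^2\,d\mu(x),
$$
with $\mu$ ranging over the isotropic log-concave measures on $\RR^n$. The KLS conjecture is the boundedness of $G_n$, and the thin-shell conjecture \cite{ABP,BoK} is the boundedness of $\sigma_n$.

The \emph{spectral gap} $\lambda(\mu)$ is the largest number such that
$$
\lambda(\mu)\Var_\mu(g)\le\int|\nabla g|^2d\mu
$$
for all locally Lipschitz $g\in L^2(\mu)$. We will quote two classical facts about log-concave measures. The first is the Buser--Ledoux inequality (\cite{Led}, see also \cite[Theorem 1.5]{Mil}), which translates a spectral gap into isoperimetry:
\begin{equation}\label{buser}
\mu^+(E)\ge c\sqrt{\lambda(\mu)}\,\mu(E)\qquad\text{whenever }\mu(E)\le\tfrac12 .
\end{equation}
The second is the comparison of one-dimensional moments (\cite{Bor}, see also \cite[Section 5]{LoV}): there is a universal constant $C_0\ge1$ such that, for centered $\mu$ and all $\theta\in\RR^n$,
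\begin{equation}\label{borell}
\int\langle x,\theta\rangle^4d\mu\le C_0\Big(\int\langle x,\theta\rangle^2d\mu\Big)^2 .
\end{equation}

The stochastic localization scheme of \cite{E} was developed further by Lee and Vempala \cite{LeV}, Chen \cite{Ch}, and Klartag and Lehec \cite{KL1}, and it led to Klartag's bound $G_n\le C\sqrt{\log n}$ \cite{K2}. The thin-shell conjecture was proved by Klartag and Lehec \cite{KL3}. A second proof, through moment measures, appears in Chen and Klartag \cite{CK}, and Letwin \cite{Let} used that method to get $G_n\le C(\log n)^{1/4}$. Proofs of the KLS conjecture itself were recently given by Balasubramanian and Kasiviswanathan \cite{BaK}, by Bizeul, Klartag and Lehec \cite{BKL}, and by Song and Zhang \cite{SZ}.

\medskip
Here is the statement that we reprove, the main theorem of \cite{E}.

\begin{theorem}[Eldan]\label{main}
For a universal constant $C$ and every $n\ge2$,
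$$
G_n\le C\sqrt{(\log n)\sum_{k=1}^n\frac{\sigma_k^2}{k}} .
$$
\end{theorem}

The proof goes through an estimate in which the measure need not be isotropic. For an integer $p\ge2$, write
$$
N(\mu)=\big(1+\Tr(\Cov(\mu)^p)\big)^{1/p}.
$$

\begin{proposition}\label{gap}
Every log-concave probability measure $\mu$ on $\RR^n$ satisfies
$$
\frac1{\lambda(\mu)}\le\max\{4C_0,\ 8p\,n^{1/p}\}\cdot N(\mu).
$$
\end{proposition}

With $p$ of order $\log n$ this is Klartag's bound, so theorem \ref{main} holds even if the sum is replaced by its first term. These bounds are not new; the contribution of this note is the proof.

\begin{remark}\rm
The localization proofs of theorem \ref{main}, including the streamlined treatment in \cite{KL2}, construct a measure-valued process and control its covariance over a time interval by It\^o calculus and a martingale tail bound. They then apply an inequality for strongly log-concave measures, and return to the original measure through a theorem of E.~Milman. They also need either a comparison of third moments with the $\sigma_k$ or the improved Lichnerowicz inequality of \cite{K2}. The proofs of the KLS conjecture imply the theorem as well, but they rest on the moment-measure estimate, on bounds for cumulants of every order, and on an iteration over tensor fields.

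None of these steps occurs below. Besides (\ref{buser}) and (\ref{borell}), we quote only the existence of smooth Neumann eigenfunctions on a ball and the fact that convolution preserves log-concavity.
\end{remark}

\begin{remark}\rm
Several ingredients are borrowed. Multiplication by an affine function is a single step of Eldan's scheme. The potential $\Tr(A^p)$ and the estimate of its second derivative are also his, and the use of a Poincar\'e inequality to bound third moments is familiar from \cite{E,Ch,KL1}. Klartag \cite{K1,K2} applied Bochner's formula to the partial derivatives of a first eigenfunction.

Deterministic substitutes for localization were developed by Brazitikos \cite{Br} for the slicing problem, and in \cite{BaK}, which is the closest work in method. There an extremal measure is perturbed in order to bound Appell polynomials, one degree at a time, and the spectral gap is reached by a separate Hodge-theoretic argument. The step that we believe to be new is lemma \ref{variation}, where the spectral gap itself is varied and the eigenfunction is moved along its own derivatives.
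\end{remark}

Section 2 introduces the perturbation and shows that it lowers a small spectral gap very quickly. Section 3 shows that it cannot raise $N$ as quickly. In section 4 the two estimates are compared at a near-minimizer of $\lambda N$, which proves proposition \ref{gap} and theorem \ref{main}. Two routine points are left to section 5.

The letters $c,C$ stand for positive universal constants that may change between occurrences, while $C_0$ is always the constant in (\ref{borell}). The operator and Hilbert--Schmidt norms are $\|\cdot\|_{OP}$ and $\|\cdot\|_{HS}$. If $P$ is a polynomial in $\eps$, then $[\eps^j]P$ is its coefficient of $\eps^j$.

\section{A perturbation scheme}

Fix a closed Euclidean ball $\Omega\subset\RR^n$ with center $z$ and radius $R$. Let $\MM$ be the class of probability measures $e^{-V}dx$ on $\Omega$ for which $V$ is convex and smooth up to the boundary.

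In this section and the next we work with one measure $\nu\in\MM$, and abbreviate $\lambda=\lambda(\nu)$, $A=\Cov(\nu)$ and $N=N(\nu)$. We choose orthonormal coordinates in which $\nu$ is centered and $A$ is diagonal, with entries $a_1,\dots,a_n$. Applying Cauchy--Schwarz in each direction gives
\begin{equation}\label{cs}
\Big|\int x\,\varphi\,d\nu\Big|^2\le\|A\|_{OP}\int\varphi^2d\nu,\qquad \varphi\in L^2(\nu).
\end{equation}
For $1\le k\le n$ and $|\eps|<1/(2R)$, define
$$
d\nu_{k,\eps}=(1+\eps x_k)\,d\nu .
$$
This measure has mass one, and $-\log(1+\eps x_k)$ is smooth and convex on $\Omega$. Hence $\nu_{k,\eps}\in\MM$.

Let $L=\Delta-\langle\nabla V,\nabla\,\cdot\,\rangle$. By the standard theory of the Neumann problem (see e.g.\ \cite[Chapter 5]{T}), $\lambda>0$ and there is $f\in C^\infty(\Omega)$ with vanishing normal derivative such that
$$
Lf=-\lambda f,\qquad\int f\,d\nu=0,\qquad\int f^2d\nu=1,\qquad\int|\nabla f|^2d\nu=\lambda .
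$$
Testing the equation against a product of two Lipschitz functions $u,v$, we get
\begin{equation}\label{weak}
\int u\,\big(\langle\nabla f,\nabla v\rangle-\lambda fv\big)\,d\nu=-\int v\,\langle\nabla f,\nabla u\rangle\,d\nu .
\end{equation}
The choice $u=1$, $v=x_k$ shows that
\begin{equation}\label{mean}
\int\nabla f\,d\nu=\lambda\int xf\,d\nu .
\end{equation}
Set
$$
Q(h)=\int\big(|\nabla h|^2-\lambda h^2\big)\,d\nu .
$$
The convexity of $V$ enters through the next lemma. It is Bochner's formula, with a multiplier inserted as in the IMS localization formula \cite{Si}.

\begin{lemma}\label{bochner}
For every Lipschitz function $m$ on $\Omega$,
$$
\sum_{k=1}^nQ(m\,\partial_kf)\le\int|\nabla m|^2|\nabla f|^2d\nu-\int m^2\langle\nabla^2V\,\nabla f,\nabla f\rangle\,d\nu .
$$
\end{lemma}

\noindent\emph{Proof:}
Apply the identity $|\nabla(mu)|^2=|\nabla m|^2u^2+\langle\nabla(m^2u),\nabla u\rangle$ to $u=\partial_kf$, integrate the last term by parts, and sum over $k$. This gives
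\begin{align*}
\sum_kQ(m\,\partial_kf)={}&\int|\nabla m|^2|\nabla f|^2d\nu-\int m^2\langle(L+\lambda)\nabla f,\nabla f\rangle\,d\nu\\
&+\frac1R\int_{\partial\Omega}m^2\langle\nabla^2f\,\nabla f,\,x-z\rangle\,e^{-V},
\end{align*}
where $L$ acts on each coordinate. Differentiating $Lf=-\lambda f$ yields $(L+\lambda)\nabla f=\nabla^2V\,\nabla f$. On $\partial\Omega$ we have $\langle\nabla f,x-z\rangle=0$. Differentiating this relation along the tangent vector $\nabla f$ yields $\langle\nabla^2f\,\nabla f,x-z\rangle=-|\nabla f|^2$, so the boundary term is nonpositive.
\qed

With $m=1$ the lemma says that the Rayleigh quotient of $\nabla f$ is at most $\lambda$. If $\lambda\|A\|_{OP}$ is small, then by (\ref{cs}) and (\ref{mean}) the mean of $\nabla f$ is small compared with its norm. In that case the derivatives $\partial_kf$ are, on average, almost first eigenfunctions, and adding a large multiple of them to $f$ costs very little. The factor $1+\eps x_k$ rewards precisely this addition, as we now compute. The vector $w$ below will be the first variation of $\log N$; on a first reading one may take $w=0$.

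\begin{lemma}\label{variation}
Let $s\ge0$ and let $w\in\RR^n$ satisfy $\lambda|w|^2\le\frac14$. Put
$$
m(x)=\frac s\lambda+|\langle w,x\rangle|,\qquad h_k=m\,\partial_kf,
$$
and consider the polynomials
$$
D_k(\eps)=\int|\nabla(f+\eps h_k)|^2d\nu_{k,\eps},\qquad
S_k(\eps)=\Var_{\nu_{k,\eps}}(f+\eps h_k).
$$
Then
\begin{equation}\label{gain}
\sum_{k=1}^n[\eps^2]\Big((1+\eps w_k)D_k-\lambda S_k\Big)\le\frac12-s+\lambda\|A\|_{OP}\Big(s+\frac32\Big)^2 .
\end{equation}
\end{lemma}

\noindent\emph{Proof:}
We expand, using (\ref{weak}) with $u=1$ in the first line and $\int f\,d\nu=0$ in the third:
\begin{align*}
[\eps^1]D_k&=\int\big(x_k|\nabla f|^2+2\lambda fh_k\big)\,d\nu,\\
[\eps^2]D_k&=\int\big(|\nabla h_k|^2+2x_k\langle\nabla f,\nabla h_k\rangle\big)\,d\nu,\\
[\eps^2]S_k&=\int\big(h_k^2+2x_kfh_k\big)\,d\nu-\Big(\int(x_kf+h_k)\,d\nu\Big)^2 .
\end{align*}
By (\ref{weak}) with $u=x_k$ and $v=h_k$,
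$$
\int x_k\big(\langle\nabla f,\nabla h_k\rangle-\lambda fh_k\big)\,d\nu=-\int m\,(\partial_kf)^2d\nu .
$$
The left side of (\ref{gain}) therefore equals $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\sum_kQ(h_k),\\
I_2&=\int\Big(\big(\langle w,x\rangle-2m\big)|\nabla f|^2+2\lambda\,m f\,\langle w,\nabla f\rangle\Big)\,d\nu,\\
I_3&=\lambda\,\Big|\int(xf+m\nabla f)\,d\nu\Big|^2 .
\end{align*}
Since $|\nabla m|\le|w|$ and $V$ is convex, lemma \ref{bochner} gives $I_1\le\lambda|w|^2\le\frac14$.

For $I_2$, note that $m\ge0$, that $\langle w,x\rangle\le m-s/\lambda$, and that
$$
2\lambda f\langle w,\nabla f\rangle\le\sqrt\lambda\,|f|\,|\nabla f|\le\tfrac12\big(\lambda f^2+|\nabla f|^2\big).
$$
Together with (\ref{weak}) for $u=m$, $v=f$, this gives
\begin{align*}
I_2&\le-s+\frac12\int m\big(\lambda f^2-|\nabla f|^2\big)\,d\nu
=-s+\frac12\int f\langle\nabla f,\nabla m\rangle\,d\nu\\
&\le-s+\frac12|w|\sqrt\lambda\ \le\ -s+\frac14 .
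\end{align*}

Finally, by (\ref{mean}),
$$
\int(xf+m\nabla f)\,d\nu=(1+s)\int xf\,d\nu+\int|\langle w,x\rangle|\,\nabla f\,d\nu .
$$
By (\ref{cs}) and Cauchy--Schwarz, the length of this vector is at most $\|A\|_{OP}^{1/2}(1+s+|w|\sqrt\lambda)$. Thus $I_3\le\lambda\|A\|_{OP}(s+\frac32)^2$. Adding the three bounds proves (\ref{gain}).
\qed

\section{Analysis of the covariance matrix}

We turn to the effect of the same perturbation on $N$. Let $T_k=\int x_k\,x\otimes x\,d\nu$. Its entries $T_{ijk}=\int x_ix_jx_k\,d\nu$ are symmetric in all three indices. Define polynomials $U_k$, and numbers $w_k$ and $r_k$, by
\begin{equation}\label{defU}
U_k(\eps)=1+\frac{\Tr\big((A+\eps T_k)^p\big)-\Tr(A^p)}{pN^p}=1+w_k\eps+r_k\eps^2+\cdots
\end{equation}

\begin{lemma}\label{cov}
With $w=(w_1,\dots,w_n)$, the following hold.
\begin{enumerate}
\item[(i)] $N(\nu_{k,\eps})\le N\,U_k(\eps)$ for $|\eps|<1/(2R)$.
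\item[(ii)] $|w|^2\le C_0N$.
\item[(iii)] $\lambda\sum_kr_k\le2(p-1)\,n^{1/p}$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof:}
(i) The matrix of second moments of $\nu_{k,\eps}$ is $A+\eps T_k$, so
$$
0\le\Cov(\nu_{k,\eps})\le A+\eps T_k .
$$
By monotonicity of eigenvalues, $\Tr(\Cov(\nu_{k,\eps})^p)\le\Tr((A+\eps T_k)^p)$. Now apply the inequality $y\le1+(y^p-1)/p$ to $y=N(\nu_{k,\eps})/N$.

(ii) We have $w_k=N^{-p}\Tr(A^{p-1}T_k)$, that is,
$$
w=N^{-p}\sum_ia_i^{p-1}\int x\,x_i^2\,d\nu .
$$
By (\ref{cs}), (\ref{borell}) and $\|A\|_{OP}\le N$, the $i$-th integral has length at most $\sqrt{C_0N}\,a_i$. The claim follows because $\sum_ia_i^p\le N^p$.

(iii) Differentiate (\ref{defU}) twice and use $a^lb^{q-l}+a^{q-l}b^l\le a^q+b^q$, valid for $a,b>0$ and $0\le l\le q$, with $q=p-2$:
\begin{equation}\label{rk}
\sum_kr_k=\frac1{2N^p}\sum_{l=0}^{p-2}\sum_{i,j,k}a_i^la_j^{p-2-l}\,T_{ijk}^2
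\le\frac{p-1}{2N^p}\sum_ia_i^{p-2}\,\|T_i\|_{HS}^2 .
\end{equation}
The function $x_i$ is centered and has variance $a_i$. Hence Cauchy--Schwarz and the definition of $\lambda$ give
\begin{align*}
\|T_i\|_{HS}^4&=\Big(\int x_i\langle T_ix,x\rangle\,d\nu\Big)^2
\le a_i\Var_\nu\big(\langle T_ix,x\rangle\big)\\
&\le\frac{4a_i}\lambda\int|T_ix|^2d\nu\le\frac{4a_iN}\lambda\,\|T_i\|_{HS}^2 .
\end{align*}
So $\lambda\|T_i\|_{HS}^2\le4a_iN$. Insert this in (\ref{rk}) and finish with H\"older's inequality, $\sum_ia_i^{p-1}\le n^{1/p}N^{p-1}$.
\qed

\section{The spectral gap at a near-minimizer}

If $\nu$ minimized $\lambda N$, the decrease of $\lambda$ found in section 2 could not outweigh the increase of $N$ allowed by section 3. We do not need a minimizer to exist, because all the expressions involved are polynomials in $\eps$ and we can pass to the limit in their coefficients.

\medskip\noindent\emph{Proof of proposition \ref{gap}:}
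Define
$$
\Lambda=\inf_{\nu\in\MM}\lambda(\nu)N(\nu).
$$
We check in section 5 that $\Lambda>0$, and that it suffices to prove the proposition for measures in $\MM$, the ball $\Omega$ being arbitrary. So we assume that $0<\Lambda<1/(4C_0)$, and must show that $1/\Lambda\le8pn^{1/p}$. Put
$$
s=\frac1{2\Lambda}-\frac32>0 .
$$

Let $\nu$ run through a sequence in $\MM$ along which $\lambda N\to\Lambda$ and $\lambda N\le1/(4C_0)$. For each member of the sequence take $U_k$ and $w$ from (\ref{defU}). Lemma \ref{cov}(ii) gives $\lambda|w|^2\le\frac14$, so lemma \ref{variation} applies. In its notation, form the polynomial
$$
P(\eps)=\sum_{k=1}^n\big(U_k(\eps)D_k(\eps)-\lambda S_k(\eps)\big).
$$
Its degree is at most $p+3$, and $P(0)=0$ since $D_k(0)=\lambda$ and $S_k(0)=1$. Its quadratic coefficient is the left side of (\ref{gain}) plus $\lambda\sum_kr_k$. Therefore, by lemmas \ref{variation} and \ref{cov}(iii),
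\begin{equation}\label{upper}
[\eps^2]P\le\frac12-s+\lambda N\Big(s+\frac32\Big)^2+2(p-1)n^{1/p}.
\end{equation}
On the other hand, for $|\eps|<1/(2R)$ the measure $\nu_{k,\eps}$ belongs to $\MM$, so lemma \ref{cov}(i) gives
$$
U_kD_k\ge\frac{N(\nu_{k,\eps})}N\,\lambda(\nu_{k,\eps})\,S_k\ge\frac\Lambda N\,S_k .
$$
Consequently,
\begin{equation}\label{lower}
P(\eps)\ge-\frac{\lambda N-\Lambda}N\sum_kS_k(\eps),\qquad|\eps|<\frac1{2R}.
\end{equation}

The coefficients of $U_k$, $D_k$ and $S_k$ stay bounded along the sequence (recall that $n,p,R,s$ are fixed). Indeed, $|x|\le2R$ on $\Omega$ and $N\ge1$, so $A$, $T_k$, $N$ and the coefficients of $U_k$ are bounded. As $\Lambda/N\le\lambda\le\frac14$, the functions $m$ are uniformly bounded. This bounds $\sum_k\int h_k^2\,d\nu$, and then the inequality $\sum_kQ(h_k)\le\frac14$ bounds $\sum_k\int|\nabla h_k|^2d\nu$. Cauchy--Schwarz now bounds the coefficients of $D_k$ and $S_k$.

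We may thus pass to a subsequence along which $P$ converges, coefficient by coefficient, to a polynomial $P_\infty$. It vanishes at $0$, and by (\ref{lower}) it is nonnegative near $0$. Hence $[\eps^2]P_\infty\ge0$, and (\ref{upper}) becomes
$$
0\le\frac12-s+\Lambda\Big(s+\frac32\Big)^2+2(p-1)n^{1/p}
=2-\frac1{4\Lambda}+2(p-1)n^{1/p}.
$$
It follows that $1/\Lambda\le8pn^{1/p}$.
\qed

\noindent\emph{Proof of theorem \ref{main}:}
Let $\mu$ be isotropic and log-concave on $\RR^n$, and take $p=\lceil\log(n+1)\rceil\ge2$. Then $n^{1/p}\le N(\mu)=(n+1)^{1/p}\le e$, and proposition \ref{gap} gives $1/\lambda(\mu)\le C\log n$. By (\ref{buser}),
$$
G_n\le C\sqrt{\log n}.
$$
If $Z$ is a standard Gaussian variable on the line, then
$$
\sum_{k=1}^n\frac{\sigma_k^2}k\ge\sigma_1^2\ge\EE(|Z|-1)^2=2-2\sqrt{2/\pi}>\frac25 .
$$
The theorem follows from the last two displays.
\qed

\begin{remark}\rm
The argument can also make use of information of thin-shell type. Following \cite{E}, let $K_n$ be the supremum of $\|\int x_1\,x\otimes x\,d\mu\|_{HS}$ over isotropic log-concave $\mu$ on $\RR^n$. A linear change of variables gives $\|T_i\|_{HS}^2\le K_n^2a_iN^2$. If this bound is inserted in (\ref{rk}), the proof of proposition \ref{gap} ends with
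$$
\frac1{4\Lambda}\le2+\frac12\,p\,n^{1/p}K_n^2\,\Lambda .
$$
Thus $G_n^2\le C(1+K_n\sqrt{\log n})$, which is the estimate of \cite{K2} that is used in \cite{Let}. The argument does not give a dimension-free bound, since $N$ is bounded on isotropic measures only when $p$ is at least of order $\log n$.
\end{remark}

\section{Two loose ends}

\noindent\emph{Proof that $\Lambda>0$:}
Suppose first that a measure in $\MM$ satisfies $\nabla^2V\ge Id$. Lemma \ref{bochner} with $m=1$ gives
$$
-\lambda^2\le\sum_kQ(\partial_kf)\le-\lambda,
$$
so its spectral gap is at least $1$. For a general $\nu\in\MM$, this applies to the probability measure $\tilde\nu$ proportional to $e^{-|x-z|^2/2}\,\nu$. The maximum and minimum of $d\tilde\nu/d\nu$ on $\Omega$ have ratio $e^{R^2/2}$. Since $\Var_\nu(g)=\min_t\int(g-t)^2d\nu$, we obtain $\lambda(\nu)\ge e^{-R^2/2}\lambda(\tilde\nu)$. As $N\ge1$, it follows that $\Lambda\ge e^{-R^2/2}$.
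\qed

\noindent\emph{Reduction of proposition \ref{gap} to the class $\MM$:}
Let $X$ have a log-concave law $\mu$, and let $Z$ be an independent standard Gaussian vector. For $\delta>0$ the density of $X+\delta Z$ is smooth, positive and log-concave. Its normalized restriction $\nu$ to the ball of radius $R$ about the origin therefore belongs to the class $\MM$ of that ball. The proposition for $\nu$ states that
$$
\Var_\nu(g)\le\max\{4C_0,\,8pn^{1/p}\}\,N(\nu)\int|\nabla g|^2d\nu .
$$
Let $R\to\infty$ and then $\delta\to0$. The measures converge weakly to $\mu$, and their covariance matrices converge to $\Cov(\mu)$. So the same inequality holds for $\mu$ and every smooth, compactly supported $g$.

Because $\mu$ has a density, mollification and dominated convergence extend it to compactly supported Lipschitz functions. For a locally Lipschitz $g\in L^2(\mu)$ with $|\nabla g|\in L^2(\mu)$, apply it to $g(x)\chi(x/j)$, where $\chi$ is a smooth cutoff equal to $1$ near the origin, and let $j\to\infty$.
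\qed

\end{document}
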